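# A short proof of the classification of one-dimensional boundaries of groups with isolated flats

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haulmark proved that if a CAT(0) group with isolated flats has one-dimensional boundary and does not split over a virtually cyclic subgroup, then its boundary is a circle, a Sierpiński carpet or a Menger curve. We give a short proof. We show directly that if no two points disconnect the boundary, then every point has arbitrarily small connected punctured neighbourhoods. This gives local connectedness and the absence of local cut points together.

## 1. Introduction

Throughout, Γ acts geometrically (properly, cocompactly and by isometries) on a proper CAT(0) space X with *isolated flats*. This means that there is a Γ-invariant family 𝓕 of flats of dimension at least 2, possibly empty, such that:

- every flat of dimension at least 2 lies in a uniform neighbourhood of a member of 𝓕;
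- for each r, the r-neighbourhoods of distinct members of 𝓕 intersect in sets of uniformly bounded diameter.

We write Z = ∂X for the visual boundary. Finite groups count as virtually cyclic.

**Theorem A** (Haulmark [H1, Theorem 1.2]). *If Z is one-dimensional and Γ does not split over a virtually cyclic subgroup, then Z is a circle, a Sierpiński carpet or a Menger curve.*

The hyperbolic case is due to Kapovich and Kleiner [KK]. The main task is to show that Z, if it is not a circle, is locally connected and has no local cut points.

### The previous proof

The only proof I know of has three substantial parts.

1. Local connectedness comes from a theorem of Hruska and Ruane [HR]. They start from local connectedness of the Bowditch boundary, and use maximal peripheral splittings, a convex splitting theorem and trees of metric compacta.
2. Local cut points outside the boundaries of flats are excluded using a separate paper of Haulmark [H2]. It extends Bowditch's analysis of valences and necklaces [B1] to relatively hyperbolic groups.
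3. Local cut points in the boundary of a flat F are excluded in [H1, §§3–5, 7]. The argument studies rays orthogonal to F, builds an invariant metric on Z∖∂F from Bing's convex metrization theorem, and controls paths by a quasi-isometry with F.

Earlier, Papasoglu and Swenson [PS] had related *cut pairs* in CAT(0) boundaries to splittings. As [H1] points out, their work leaves the question of local cut points unresolved.

### What is new

We replace all three parts by a direct proof of the following statement, in which splittings play no role. Call ξ ∈ Z **good** if it has arbitrarily small neighbourhoods N, not necessarily open, such that N∖{ξ} is connected.

**Theorem B.** *Suppose that Z is one-dimensional and that Z∖E is connected for every set E of at most two points. Then every point of Z is good. In particular, Z is locally connected and has no local cut points.*

The neighbourhoods are explicit. At a point in the boundary of a flat, N is an arc together with lattice translates of finitely many fixed continua (§4). At any other point, N is a translate of one fixed set (§5).

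No result of [H1], [H2] or [HR] is used. The deep inputs about groups are Bowditch's local connectedness theorem, on which the previous proof also rests, and the cut pair theorem of [PS], which we quote where [H1] quotes the local cut point theorem of [H2]. Neither says anything about local cut points or about local connectedness of Z.

Several ideas are borrowed. Studying the action of a flat's lattice on the components of Z∖∂F is Haulmark's idea, also used in [HR]. Rescaling at a conical point goes back, in this context, to [B1]. Lemma 2 is a case of the π-convergence theorem of [PS], and we include a proof. The last step of §6 follows [KK].

## 2. Quoted results

We use basic CAT(0) geometry [BH], Stallings' theorem on ends, and the following results, all of which predate [H1].

**(Q1) Hruska–Kleiner** [HK, Theorems 1.2.1 and 5.2.5, Lemma 3.1.2]. The family 𝓕 has finitely many orbits, so it is countable. The stabilizer of each F ∈ 𝓕 is virtually abelian and acts cocompactly on F, and Γ is hyperbolic relative to these stabilizers. The components of the Tits boundary are the spheres ∂F, for F ∈ 𝓕, and single points.

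Call ξ ∈ Z *flat* if it lies in some ∂F. Put [ξ] = ∂F in that case, and [ξ] = {ξ} otherwise. By (Q1), the angular distance ∠(ξ,η) equals π whenever η ∉ [ξ]. Let M be the Bowditch boundary of Γ relative to the flat stabilizers. Both Z and M are compact and metrizable.

**(Q2) Tran** [T]. There is an equivariant continuous surjection q: Z → M whose fibres are the sets [ξ]. It sends ∂F to the parabolic point fixed by Stab(F).

**(Q3) Bowditch** [B2, B3]. The group Stab(F) acts cocompactly on M∖q(∂F). If M is connected, then every Γ-orbit in M is dense and M is locally connected.

Local connectedness requires the peripheral subgroups to be finitely presented, one- or two-ended, and without infinite torsion subgroups. This holds by (Q1).

**(Q4) Papasoglu–Swenson** [PS, Theorems 1 and 2]. If Γ is one-ended, then the continuum Z has no cut point. If moreover some pair of points disconnects Z, then Γ splits over a two-ended subgroup or is virtually a surface group.

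**(Q5) Classical topology.** Let T be a one-dimensional, locally connected metric continuum with no local cut points. The last condition means that no point disconnects a connected open set.

- If T is planar, it is a Sierpiński carpet (Whyburn [W]).
- If T is not planar, it contains a nonplanar finite graph (Claytor [C]).
- If no nonempty open subset of T is planar, it is a Menger curve (Anderson [A]).

## 3. Two lemmas

We write Fr A for the frontier of A ⊂ Z. For sets Aᵢ, the notation Aᵢ → α means that every neighbourhood of α contains Aᵢ for all large i.

**Lemma 1.**

(a) *In a locally connected compact metric space, each compact subset of a connected open set W lies in a continuum contained in W.*

(b) *The preimage under q of a connected set is connected.*

(c) *Suppose that Z is connected and has more than one point. Then a good point has arbitrarily small connected neighbourhoods and is not a local cut point.*

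*Proof.* (a) Cover the compact set by finitely many connected open sets with closures in W. Join these by finite chains of such sets, and take the closure of the union.

(b) This holds for every closed continuous surjection with connected fibres.

(c) Let ξ be good. It is not isolated, so a neighbourhood N of ξ is connected whenever N∖{ξ} is. Now let U ∋ ξ be open and connected, and suppose U∖{ξ} = A ⊔ B with A and B open. Choose a neighbourhood N ⊂ U of ξ with N∖{ξ} connected, say contained in A. Then A ∪ {ξ} and B are open and partition U, so B is empty. ∎

**Lemma 2.** *Let o ∈ X and gᵢ ∈ Γ, with gᵢo → α ∈ Z and gᵢ⁻¹o → β ∈ Z. Then gᵢK → α for every compact K ⊂ Z∖[β].*

*Proof.* By passing to subsequences, it suffices to show that gᵢηᵢ → α whenever ηᵢ → η in K. Put xᵢ = gᵢ⁻¹o and fix ε, r > 0.

Since ∠(β,η) = π, there is s such that the points at distance s from o on [o,β) and [o,η) have comparison angle greater than π − ε at o [BH, II.9.8]. For large i the same holds for [o,xᵢ] and [o,ηᵢ).

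Let y be far out on [o,ηᵢ). By monotonicity of comparison angles, the comparison triangle for o, xᵢ, y has angle greater than π − ε at o, and so angle less than ε at xᵢ. Hence the points at distance r from xᵢ on [xᵢ,o] and [xᵢ,y] are within εr of each other.

Let y → ηᵢ and apply gᵢ. For large i, the points at distance r from o on [o,gᵢo] and [o,gᵢηᵢ) are within εr of each other. As gᵢo → α and ε, r are arbitrary, gᵢηᵢ → α. ∎

In §§4 and 5 we assume the hypotheses of Theorem B. Then Z is connected, so M is connected, and hence locally connected by (Q3).

## 4. Flat points are good

Fix F ∈ 𝓕, and put S = ∂F and Y = Z∖S. Since dim Z = 1, the flat F is a plane and S is a circle. The set Y is nonempty, because two points disconnect a circle.

By (Q1) and Bieberbach's theorem, Stab(F) has a finite-index subgroup P ≅ ℤ² acting on F as a lattice of translations. Fix o ∈ F and identify each v ∈ P with the point vo ∈ F.

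We first note that for every compact K ⊂ Y and every α ∈ S:

> (∗) If vᵢ ∈ P and ηᵢ ∈ vᵢK, then ηᵢ → α if and only if vᵢ → α.

Indeed, if vᵢ → α, then vᵢ⁻¹ tends to the antipode of α in S, and Lemma 2 gives ηᵢ → α. Conversely, suppose ηᵢ → α. Each vK is closed and misses S, so no value of vᵢ occurs infinitely often. Thus all accumulation points of (vᵢ) lie in S. By the first implication, they all equal α.

**Lemma 3.** *The set Y has finitely many components. The stabilizer P_W ≤ P of each component W has finite index in P and acts cocompactly on W.*

*Proof.* By Lemma 1(b), the components of Y are the preimages of the components of M∖q(S), so they are open. Pulling back a compact set given by (Q3), we get Y = PK for some compact K ⊂ Y. Only finitely many components meet K.

Let W be a component. The elements v for which v⁻¹W meets K form finitely many cosets of P_W, with representatives v₁, …, vₙ. So the P_W-translates of the compact set W ∩ (v₁K ∪ … ∪ vₙK) cover W. This proves cocompactness.

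Since W is open in Z and closed in Y, its frontier consists of its limit points in S. By cocompactness and (∗),

> Fr W is the set of limit points of P_W in S.

If P_W had infinite index, it would be trivial or cyclic, and Fr W would have at most two points. But W is a nonempty open and closed subset of Z∖Fr W, and it is a proper subset because it misses S. This contradicts the hypothesis of Theorem B. So P_W has finite index.

Thus each component has a finite P-orbit. Every orbit contains a component meeting K, so there are finitely many components. ∎

**Proposition 4.** *Every ξ ∈ S is good.*

*Proof.* Let W₁, …, Wₘ be the components of Y. By Lemma 3, after replacing P by a finite-index subgroup, we have Wⱼ = PKⱼ′ with each Kⱼ′ compact. Choose affine coordinates on F in which P = ℤ².

By Lemma 1(a) applied in M, and Lemma 1(b), there is a continuum Kⱼ ⊂ Wⱼ containing uKⱼ′ for all u ∈ {−1,0,1}². Then

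> PKⱼ = Wⱼ, and Kⱼ meets uKⱼ for all u ∈ {−1,0,1}².

Put K = K₁ ∪ … ∪ Kₘ, so that PK = Y.

The space F ∪ S is a closed disc. In it, ξ has a decreasing base of open neighbourhoods Dₙ such that Dₙ ∩ F is connected. Define

> Iₙ = Dₙ ∩ S,
>
> Lₙ = {v ∈ ℤ² : the open square v + (−1,1)² meets Dₙ},
>
> Nₙ = Iₙ ∪ LₙK.

Here LₙK is the union of the sets vK for v ∈ Lₙ. Note that Lₙ contains Dₙ ∩ ℤ². We check three properties.

*Each Nₙ is a neighbourhood of ξ.* A sequence in S tending to ξ is eventually in Iₙ. For a sequence ηᵢ → ξ in Y, choose vᵢ with ηᵢ ∈ vᵢK. By (∗), vᵢ → ξ. So eventually vᵢ ∈ Lₙ and ηᵢ ∈ Nₙ.

*The sets Nₙ tend to ξ.* Clearly Iₙ → ξ. Also Lₙ → ξ, because Lₙ lies within a fixed distance of Dₙ ∩ F. By (∗), LₙK → ξ.

*Each Nₙ∖{ξ} is connected.* The open squares centred at points of Lₙ cover the connected set Dₙ ∩ F, and each meets it. So any two are joined by a chain of such squares in which consecutive squares overlap. The centres of overlapping squares differ by an element of {−1,0,1}², so the corresponding translates of Kⱼ meet. Hence LₙKⱼ is connected.

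Every point of Iₙ is a limit of lattice points in Dₙ, so by (∗) it lies in the closure of LₙKⱼ. Therefore each set LₙKⱼ ∪ (Iₙ∖{ξ}) is connected. These m sets share the nonempty set Iₙ∖{ξ}, and their union is Nₙ∖{ξ}. ∎

## 5. The remaining points are good

First, **Z is locally connected**. It suffices to show that every point has arbitrarily small connected neighbourhoods. For flat points this follows from Proposition 4 and Lemma 1(c). If ξ is not flat and U ∋ ξ is open, then the compact set q(Z∖U) misses q(ξ). Take a connected neighbourhood of q(ξ) disjoint from this set. Its preimage is a connected neighbourhood of ξ inside U.

**Proposition 5.** *Every non-flat point ξ is good.*

*Proof.* Let c be the ray from a point o to ξ, and choose gᵢ ∈ Γ so that the points gᵢc(i) stay in a bounded set. By Arzelà–Ascoli, after passing to a subsequence, the geodesics t ↦ gᵢc(i+t) converge to a line. Its endpoints a ≠ b satisfy gᵢo → a and gᵢξ → b.

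Let U be any open neighbourhood of ξ. Since gᵢ⁻¹o → ξ and [ξ] = {ξ}, Lemma 2 gives

> gᵢ(Z∖U) → a.

Choose an open set O ∋ b whose closure misses a. Then Fr O is a compact subset of Z∖{a,b}, which is connected by hypothesis. By Lemma 1(a), Fr O lies in a continuum C ⊂ Z∖{a,b}. The set

> N = O ∪ C

is closed and misses a. So for large i, the point ζ = gᵢξ lies in O∖C, and N is disjoint from gᵢ(Z∖U). Thus gᵢ⁻¹N is a neighbourhood of ξ inside U. It remains to show that N∖{ζ} is connected.

Write N∖{ζ} = A ⊔ B, with both parts relatively open and closed, and with the connected set C contained in A. Then B lies in the open set O∖{ζ}, so B is open in Z. Since N is closed, B is also closed in Z∖{ζ}. But Z∖{ζ} is connected and contains the point a ∉ B. Hence B is empty. ∎

Propositions 4 and 5, together with Lemma 1(c), prove Theorem B. ∎

## 6. Proof of Theorem A

As Z is nonempty, Γ is infinite. It does not split over a finite subgroup, so it is one-ended by Stallings' theorem, and Z is connected. By (Q4), either Γ is virtually a surface group or no set of at most two points disconnects Z.

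In the first case Z is a circle. Indeed, either X is quasi-isometric to the hyperbolic plane, or Γ is virtually ℤ² and X lies within bounded distance of a flat plane by the flat torus theorem.

In the second case, Theorem B shows that Z is a one-dimensional, locally connected continuum with no local cut points. If Z is planar, it is a Sierpiński carpet by (Q5). Otherwise Z contains a nonplanar finite graph Θ. By (Q5), it remains to find a copy of Θ in every nonempty open set U ⊂ Z.

The graph Θ and the countably many circles ∂F are closed and nowhere dense. For if one had interior, then some open arc would be open in Z, and its points would be local cut points. By Baire's theorem, some non-flat point lies outside Θ. So q(Θ) is a proper closed subset of M.

Pick α ∈ U and gᵢ ∈ Γ with gᵢo → α. Pass to a subsequence so that gᵢ⁻¹o → β ∈ Z. The orbit of q(β) is dense by (Q3), so some γ ∈ Γ satisfies γ⁻¹q(β) ∉ q(Θ). This says that γΘ misses [β]. By Lemma 2, gᵢγΘ ⊂ U for large i. Hence Z is a Menger curve. ∎

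## 7. Higher dimensions

The same argument gives the other principal result of [H1]. It is not needed for Theorem A.

**Theorem C** ([H1, Theorem 1.3]). *Suppose that Z, of any dimension, is locally connected and is not a circle. If Γ does not split over a virtually cyclic subgroup, then Z has no local cut points.*

*Proof.* We may assume that Γ is infinite and that Z is not a single sphere ∂F, since the conclusion is clear otherwise. As in §6, no set of at most two points disconnects Z. Sections 4 and 5 then apply with ℤᵏ in place of ℤ², where k = dim F, except for the proof that P_W has finite index. For that step we argue as in [H1, §4].

If P_W has infinite index, then Fr W is a proper subsphere of S, possibly empty. Since P fixes S pointwise, every translate vW has this same frontier. Choose α ∈ S∖Fr W and a connected neighbourhood U of α that misses Fr W. By (∗), U meets some vW. As U misses the frontier of vW, it lies in vW. This contradicts α ∈ S. ∎
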